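\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bs}{\mathbf s}
\newcommand{\vi}{\varphi}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Frequency selection and trigonometric widths\\ of Sobolev classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when a fixed set of $n$ exponentials approximates the periodic
Sobolev class $W^r_p$ in $L_q$ with the order of the Kolmogorov width. The answer
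covers all $1\le p,q\le\infty$ and all admissible $r$ except at most one critical
value. For $1\le p<2<q\le\infty$ and $r>1/p$, the trigonometric width has order
$n^{-r+1/p-1/2}$, without the restriction $1/p+1/q\ge1$. For $2\le p<q\le\infty$,
the two widths have the same order below the critical smoothness, and their ratio
grows at least like a power of $\log n$ above it. We also find the exact order
for classes of mixed smoothness when $1<p<2<q<\infty$ and $r>1/p$.
\end{abstract}

\section{Introduction}\label{In}

This paper compares approximation by the best $n$-dimensional subspace with
approximation by the best subspace spanned by $n$ exponentials. For Sobolev
classes, the problem goes back to Ismagilov \cite{Is}. We show that, apart from a
critical smoothness, exponentials are optimal in order outside one range of
parameters, and that no choice of frequencies is optimal in that range.

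Let $\TT=\RR/2\pi\ZZ$ carry the normalized Lebesgue measure. Functions are
complex valued, and $p'$ is the exponent conjugate to $p$. For $r>0$, put
\[
 W^r_p:=\{F_r*h:\ \|h\|_{L_p}\le1\},\qquad
 F_r(x):=1+2\sum_{k\ge1}k^{-r}\cos(kx-r\pi/2).
\]
We always assume $r>(1/p-1/q)_+$. The Kolmogorov width and the trigonometric
width of a class $W\subset L_q$ are
\[
 d_n(W,L_q):=\inf_{\dim X\le n}\sup_{f\in W}\inf_{g\in X}\|f-g\|_{L_q},
 \qquad
 d_n^T(W,L_q):=\inf_{|\Lambda|\le n}\sup_{f\in W}E(f,\Lambda)_{L_q},
\]
where $E(f,\Lambda)_{L_q}$ is the distance in $L_q$ from $f$ to
$\operatorname{span}\{e^{ikx}:k\in\Lambda\}$, $\Lambda\subset\ZZ$.
The coefficients of the approximant may depend nonlinearly on $f$, but one set
$\Lambda$ must serve the whole class. Clearly, $d_n\le d_n^T$.

If $q\le\max\{p,2\}$, it is classical that the lowest frequencies are optimal and
that both widths have order $n^{-r+(1/p-1/q)_+}$; see \cite{Tem}. For
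$q>\max\{p,2\}$, set
\[
 \beta:=r-\frac1p+\frac1q,\qquad
 \theta:=\min\Bigl\{1,\frac{1/p-1/q}{1/2-1/q}\Bigr\},\qquad
 r_0:=\frac1p-\frac1q+\frac\theta q .
\]
Thus $r_0=1/p$ if $p\le2$, and $r_0=\theta/2$ if $p\ge2$. The work of Kashin
\cite{Ka77,Ka81} and its later extensions (see \cite{Vy}) give
\begin{equation}\label{Kol}
 d_n(W^r_p,L_q)\asymp
 \begin{cases}
 n^{-r+(1/p-1/2)_+},& r>r_0,\\
 n^{-q\beta/2},& r<r_0.
 \end{cases}
\end{equation}
The second case occurs only for $q<\infty$. Constants in such relations may
depend on $p,q,r$, but not on $n$.

We first describe the cases in which exponentials attain these orders.

\begin{Theorem}\label{T1}
Let $1\le p<q\le\infty$ and $q>2$.
\begin{enumerate}
\item[\rm(i)] If $p<2$ and $r>1/p$, then
$d_n^T(W^r_p,L_q)\asymp n^{-r+1/p-1/2}$.
\item[\rm(ii)] If $1/p-1/q<r<r_0$, then $d_n^T(W^r_p,L_q)\asymp n^{-q\beta/2}$.
\end{enumerate}
\end{Theorem}

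Trigonometric widths with $q>\max\{p,2\}$ were studied by Ismagilov \cite{Is},
Maiorov \cite{Ma80,Ma86}, Makovoz \cite{Mak}, and Belinskii \cite{Be}; see
\cite{De} for later work on Besov-type classes. To the best of our knowledge,
the exact orders found previously require $1/p+1/q\ge1$, and the two ranges
\[
 1<p<2,\quad p'<q\le\infty,
 \qquad\text{and}\qquad 2\le p<q\le\infty
\]
were open even in one variable. Theorem~\ref{T1} settles the first range for
$r\ne r_0$, and the second for $r<r_0$. Larger smoothness in the second range
leads to a different answer.

\begin{Theorem}\label{T2}
Let $2\le p<q\le\infty$ and $r>r_0$. Put
\[
 \gamma:=\log_2\frac{\|1+e^{ix}\|_{L_{p'}}}{\|1+e^{ix}\|_{L_{q'}}}>0.
\]
Then, for $n\ge2$,
\begin{equation}\label{T2eq}
 c\,n^{-r}(\log n)^{\gamma}\le d_n^T(W^r_p,L_q)\le C\,n^{-r}(\log n)^{3\theta/2}.
\end{equation}
\end{Theorem}

For $p=2$ and $q=\infty$, we have $\gamma=\log_2(\pi/\sqrt8)=0.151\ldots$.
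The point of Theorem~\ref{T2} is the lower estimate. The upper estimate is a
routine consequence of known selection theorems. Konovalov \cite{Ko} constructed
a special class whose two widths differ by a power of $n$. Theorem~\ref{T2} shows
that their orders differ already for the Sobolev classes.

Together with \eqref{Kol}, the two theorems answer the comparison problem.

\begin{Corollary}\label{C1}
Let $1\le p,q\le\infty$ and $r>(1/p-1/q)_+$. If $q>\max\{p,2\}$, assume also that
$r\ne r_0$. Then the relation $d_n^T(W^r_p,L_q)\asymp d_n(W^r_p,L_q)$ fails if
and only if $2\le p<q$ and $r>r_0$.
\end{Corollary}

We do not treat $r=r_0$, and we do not determine the exact logarithmic factor in
\eqref{T2eq}. Remark~\ref{RAP} relates the latter question to arithmetic
progressions.

Theorem~\ref{T1} rests on a finite-dimensional selection theorem. Call an
orthogonal basis $\Phi=\{\vi_k\}_{k=1}^N$ of $\CC^N$ \emph{flat} if
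$|\vi_k(j)|=1$ for all $k,j$. The characters of any finite abelian group form
such a basis. We write $\|\cdot\|_p$ for the usual, unnormalized norm of
$\ell_p^N$. For $\Lambda\subset\{1,\ldots,N\}$, let $E(y,\Lambda)_q$ be the
distance in $\ell_q^N$ from $y$ to
$\Phi(\Lambda):=\operatorname{span}\{\vi_k:k\in\Lambda\}$, and put
\[
 d_m^\Phi(p,q):=\min_{|\Lambda|\le m}\ \max_{\|y\|_p\le1}E(y,\Lambda)_q.
\]

\begin{Theorem}\label{T3}
Let $\Phi$ be a flat orthogonal basis of $\CC^N$, and let $1\le m\le N$. Then
\begin{align}
 d_m^\Phi(p,\infty)&\le C_p\sqrt{\frac{\log(eN/m)}m},&&1\le p<2,\label{T3a}\\
 d_m^\Phi(p,q)&\le C_{p,q}\,N^{1/q}m^{-1/2},&&1\le p<2<q<\infty,\label{T3b}\\
 d_m^\Phi(p,q)&\le C_{p,q,\epsilon}\bigl(N^{1/q}m^{-1/2}\bigr)^{\theta(1-\epsilon)},
 &&2\le p<q<\infty,\quad 0<\epsilon<1.\label{T3c}
\end{align}
\end{Theorem}

For $N^{2/q}\le m\le N/2$, the right-hand side of \eqref{T3b} is Gluskin's order
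for the Kolmogorov width of the unit ball of $\ell_p^N$ in $\ell_q^N$ \cite{Gl}.
Hence every flat basis contains a subset that spans an order-optimal subspace.
When $m$ is proportional to $N$, estimate \eqref{T3a} contains no factor
$\log N$. Such a factor is present in the corresponding results for $p=2$,
including that of Gu\'edon, Mendelson, Pajor, and Tomczak-Jaegermann \cite{GMPT},
and an example of Bourgain shows that it is needed there for the Walsh system
\cite[Appendix]{GMPT}.

To prove Theorem~\ref{T3}, we separate the largest coordinates of a vector from
the rest. The remainder is handled by universal sampling discretization. For the
sparse part we choose frequencies at random, as in \cite{Mak}. In the uniform
norm the error has a few high peaks. We cut them off, center them, and
approximate them with a new independent set of frequencies. Independent rounds
of this kind come from the golfing scheme of Gross \cite{Gr}, and repeated
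truncation was used by Lyubarskii and Vershynin \cite{LV}. The additional fact
needed here is that the centered peaks still have small coefficients in $\Phi$;
see Lemma~\ref{Lstep}.

Since \eqref{T3b} holds on every finite abelian group, it also applies in several
variables. Let $\mathbf W^r_p$ be the class on $\TT^d$ defined as above with the
kernel $F_r(x_1)\cdots F_r(x_d)$, and allow $\Lambda\subset\ZZ^d$ in the
definition of $d_n^T$.

\begin{Theorem}\label{T4}
Let $d\ge1$, $1<p<2<q<\infty$, and $r>1/p$. Then, for $n\ge2$,
\[
 d_n^T(\mathbf W^r_p,L_q)\asymp
 \Bigl(\frac{\log^{d-1}n}{n}\Bigr)^{r-1/p+1/2},
\]
with constants depending only on $p,q,r,d$.
\end{Theorem}

Section~\ref{Sel} contains the proof of Theorem~\ref{T3}. In Section~\ref{Up} we
pass to periodic functions and prove Theorems~\ref{T1} and~\ref{T4} and the upper
estimate in \eqref{T2eq}. The lower estimate is proved in Section~\ref{Low}.

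\section{Selection from a flat orthogonal basis}\label{Sel}

Throughout this section, $\Phi$ is a flat orthogonal basis and
$\ip yx=\sum_jy(j)\overline{x(j)}$. Then
\begin{equation}\label{Par}
 y=\frac1N\sum_{k=1}^N\ip y{\vi_k}\vi_k,\qquad
 \sum_{k=1}^N|\ip y{\vi_k}|^2=N\|y\|_2^2.
\end{equation}
The function $E(\cdot,\Lambda)_q$ is a seminorm, and by duality
\begin{equation}\label{dual}
 E(y,\Lambda)_q=\max\{|\ip yx|:\ x\perp\Phi(\Lambda),\ \|x\|_{q'}\le1\}.
\end{equation}
A vector is \emph{$s$-sparse} if it has at most $s$ nonzero coordinates. We use
the notation
\[
 K:=\frac Nm,\qquad M:=\frac m{\log(eN)},\qquad
 \alpha:=\sqrt{\frac{\log(eK)}m}.
\]
Since $\log(eN)=\log(eK)+\log M+\log\log(eN)$ and $\log u\le u/2$, we have
\begin{equation}\label{logs}
 \log(eN)\le2\log(eK)+2\log M.
\end{equation}
In particular, $\log(eN)\le4\log(eK)\log M$ when $M\ge e$.

\subsection{Preliminary lemmas}

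We need two concentration inequalities of Talagrand. For the first, see
\cite{Tal} and \cite{Mas}. For the second, see \cite[Chapter~4]{Led}.

\begin{Lemma}\label{Lconc}
There is an absolute constant $C$ such that the following hold for $t\ge1$.
\begin{enumerate}
\item[\rm(i)] Let $X_1,\ldots,X_N$ be independent centered random vectors in a
finite-dimensional normed space. Suppose that $\|X_k\|\le b$ and that
$\sum_k\EE|f(X_k)|^2\le\sigma^2$ for every linear functional $f$ of norm at most
one. Then $z=\sum_kX_k$ satisfies
\[
 \PP\bigl\{\|z\|>2\EE\|z\|+C(\sigma\sqrt t+bt)\bigr\}\le e^{-t}.
\]
\item[\rm(ii)] Let $\xi$ be a random vector with independent coordinates in
$[0,1]$. If $F:\RR^N\to\RR$ is convex and $L$-Lipschitz for the Euclidean norm,
then
\[
 \PP\bigl\{|F(\xi)-\EE F(\xi)|>CL\sqrt t\bigr\}\le e^{-t}.
\]
\end{enumerate}
\end{Lemma}

The next statement is the orthonormal case of the universal discretization
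theorem in Dai, Ran, and Temlyakov \cite[Theorem~4.4]{DRT}, which is derived
there from \cite[Theorem~1.1]{BDJR}. Earlier estimates of this type are due to
Rudelson and Vershynin \cite{RV} and to Haviv and Regev \cite{HR}.

\begin{Lemma}\label{Ldisc}
Let $g_1,\ldots,g_N$ be orthonormal on a probability space, with $|g_j|\le1$
everywhere. If $1\le s\le N$ and $m\ge Cs\log(eN)\log^2(es)$, where $C$ is
absolute, then there are points $\omega_1,\ldots,\omega_m$ such that every
$s$-sparse $x\in\CC^N$ satisfies
\[
 \frac12\|x\|_2^2\le\frac1m\sum_{i=1}^m\Bigl|\sum_{j=1}^Nx(j)g_j(\omega_i)\Bigr|^2
 \le\frac32\|x\|_2^2.
\]
\end{Lemma}

A standard argument (compare \cite{KT}) turns this into an approximation
estimate.

\begin{Lemma}\label{Lcrude}
For $1\le m\le N$ there is a set $\Lambda_0$ with $|\Lambda_0|\le m$ such that
\begin{equation}\label{crude}
 E(y,\Lambda_0)_\infty\le CM^{-1/2}\log(e+M)\,\|y\|_2,\qquad y\in\CC^N.
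\end{equation}
\end{Lemma}

\begin{proof}
For bounded $M$, take $\Lambda_0=\emptyset$. Otherwise let
$s=\lfloor cM/\log^2(e+M)\rfloor\ge1$, with $c$ small. The functions
$g_j(k)=\overline{\vi_k(j)}$ are orthonormal for the uniform measure on
$\{1,\ldots,N\}$. Let $\Lambda_0$ be the set of points given by
Lemma~\ref{Ldisc}.

Take $x\perp\Phi(\Lambda_0)$. Order its coordinates by decreasing modulus and
split them into consecutive groups of size $s$, so that $x=x_0+x_1+\cdots$.
Then $\|x_i\|_2\le s^{-1/2}\|x_{i-1}\|_1$ for $i\ge1$. For $k\in\Lambda_0$ we
have $\ip{x_0}{\vi_k}=-\sum_{i\ge1}\ip{x_i}{\vi_k}$. Lemma~\ref{Ldisc} therefore
gives $\|x_0\|_2\le\sqrt3\sum_{i\ge1}\|x_i\|_2$. Hence
$\|x\|_2\le(1+\sqrt3)s^{-1/2}\|x\|_1$, and \eqref{dual} yields \eqref{crude}.
\end{proof}

We shall use \eqref{crude} in the following two forms, the first of which relies
on \eqref{logs}:
\begin{align}
 E(y,\Lambda_0)_\infty&\le C\alpha(\log M)^{3/2}\|y\|_2,&&M\ge e,\label{crude1}\\
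 E(y,\Lambda_0)_q&\le CN^{1/q}m^{-1/2}\log^{3/2}(eN)\|y\|_2,&&2\le q\le\infty.
 \label{crude2}
\end{align}

We now describe one round of random selection. Here $m$ may be any real number
in $(0,N]$. Suppose that
\begin{equation}\label{hyp}
 \|y\|_2\le1,\qquad \max_k|\ip y{\vi_k}|\le B,\qquad B\ge1.
\end{equation}
Let $\xi_1,\ldots,\xi_N$ be independent $\{0,1\}$-valued variables of mean $m/N$.
We call $\Gamma=\{k:\xi_k=1\}$ a \emph{random set of expected size $m$}. Put
\begin{equation}\label{zdef}
 z:=\sum_{k=1}^NX_k,\qquad
 X_k:=\frac1m\Bigl(\frac mN-\xi_k\Bigr)\ip y{\vi_k}\vi_k.
\end{equation}
By \eqref{Par}, $y-z\in\Phi(\Gamma)$. The vectors $X_k$ are independent and
centered, and \eqref{Par} also gives
\begin{equation}\label{var}
 \|X_k\|_\infty\le\frac Bm,\qquad
 \sum_k\EE|X_k(j)|^2\le\frac1m,\qquad
 \sum_k\EE|\ip{X_k}x|^2\le\frac{B^2}m\|x\|_2^2.
\end{equation}
The scalar Bernstein inequality shows that, for $2\le\nu\le m/B^2$,
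\begin{equation}\label{mom}
 \bigl(\EE|z(j)|^\nu\bigr)^{1/\nu}
 \le C\Bigl(\sqrt{\frac\nu m}+\frac{\nu B}m\Bigr)\le C_0\sqrt{\frac\nu m}.
\end{equation}
For such $\nu$, let $\lambda:=eC_0\sqrt{\nu/m}$. Then
\begin{equation}\label{peaks}
 \EE\sum_{j:\,|z(j)|>\lambda}|z(j)|^2
 \le\lambda^{2-\nu}\sum_j\EE|z(j)|^\nu
 \le N\lambda^2e^{-\nu}=e^2C_0^2K\nu e^{-\nu}.
\end{equation}

The following lemma allows the selection to be repeated.

\begin{Lemma}\label{Lstep}
There are absolute constants $c_1,C_1>0$ with the following property. Assume
\eqref{hyp}, let $t\ge\log(eN)$, and suppose that $B^2Kt\le c_1m$. Then, with
probability at least $1-e^{-t}$, the vector \eqref{zdef} has a decomposition
$z=v+w$ with
\[
 \|v\|_\infty\le C_1\sqrt{\frac{\log(eK)}m},\qquad
 \|w\|_2\le\frac14,\qquad
 \max_k|\ip w{\vi_k}|\le C_1BK\sqrt t.
\]
\end{Lemma}

\begin{proof}
Take $\nu=C_2\log(eK)$, where $C_2\ge2$ is an absolute constant so large that the
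right-hand side of \eqref{peaks} is at most $1/400$ for all $K\ge1$. Since
$\log(eK)\le K$, the condition $\nu\le m/B^2$ holds if $c_1\le1/C_2$.

Identify $z$ with the vector $u\in\RR^{2N}$ of its real and imaginary parts. Let
$\Psi\in\CC^N$ be obtained by applying
\[
 \psi(\tau):=(\tau-\lambda)_+-(-\tau-\lambda)_+
\]
to each coordinate of $u$. Then $\|z-\Psi\|_\infty\le\sqrt2\lambda$. Moreover,
$|\Psi(j)|\le|z(j)|$, and $\Psi(j)=0$ if $|z(j)|\le\lambda$. It follows from
\eqref{var} and \eqref{peaks} that
\[
 \|\EE\Psi\|_\infty\le m^{-1/2},\qquad \|\EE\Psi\|_2\le\EE\|\Psi\|_2\le\frac1{20}.
\]
Define
\[
 w:=\Psi-\EE\Psi,\qquad v:=z-\Psi+\EE\Psi.
\]
The estimate for $v$ holds for every outcome.

By orthogonality, the affine map $\xi\mapsto u$ has Lipschitz constant at most
$B\sqrt N/m=B\sqrt{K/m}$. The quantity $\|\Psi\|_2$ is the Euclidean distance
from $u$ to $[-\lambda,\lambda]^{2N}$. Thus it is a convex function of $\xi$ with
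Lipschitz constant at most $B\sqrt{K/m}$.

Next, the real and imaginary parts of $\ip\Psi{\vi_k}$ each have the form
$\sum_{l=1}^{2N}a_l\psi(u_l)$ with $\sum_la_l^2=N$. Writing $a_l^\pm$ for the
positive and negative parts of $a_l$, we express this sum as $F^+-F^-$, where
\[
 F^\pm:=\sum_{l=1}^{2N}\bigl(a_l^\pm(u_l-\lambda)_++a_l^\mp(-u_l-\lambda)_+\bigr).
\]
Both functions are convex and $\sqrt N$-Lipschitz in $u$. Consequently, they are
convex and $BK$-Lipschitz in $\xi$.

We have obtained $4N+1$ convex functions. Apply Lemma~\ref{Lconc}(ii) to each of
them, with $3t$ in place of $t$. Outside an event of probability at most
$(4N+1)e^{-3t}\le e^{-t}$, we get
\[
 \|w\|_2\le\frac1{10}+CB\sqrt{\frac{Kt}m},\qquad
 \max_k|\ip w{\vi_k}|\le CBK\sqrt t.
\]
The first bound is at most $1/4$ when $c_1$ is small enough.
\end{proof}

\subsection{Approximation of sparse vectors}

For an integer $1\le s\le N$, choose a $1/2$-net of cardinality at most $5^{2s}$
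in the Euclidean unit sphere of each $s$-dimensional coordinate subspace of
$\CC^N$. Let $\mathcal N_s$ be the union of these nets, and put
\[
 t:=8s\log(eN).
\]
Since $|\mathcal N_s|\le(25N)^s$, we have
\begin{equation}\label{net}
 N|\mathcal N_s|e^{-t}<\frac14.
\end{equation}
Every $y\in\mathcal N_s$ satisfies \eqref{hyp} with $B=\sqrt s$. A seminorm
bounded by $1$ on $\mathcal N_s$ is bounded by $2\|y\|_2$ at every $s$-sparse
$y$. It is therefore enough to prove the next two propositions for
$y\in\mathcal N_s$.

\begin{Proposition}\label{Pq}
Let $2<q<\infty$ and $A\ge1$. If $N\ge N_0(q,A)$, $N^{2/q}\le m\le N$, and
$1\le s\le(\log N)^A$, then there is a set $\Gamma$ with $|\Gamma|\le2m$ such
that
\[
 E(y,\Gamma)_q\le C_qN^{1/q}m^{-1/2}\|y\|_2
\]
for every $s$-sparse $y$.
\end{Proposition}

\begin{proof}
Let $\Gamma$ be a random set of expected size $m$, and fix $y\in\mathcal N_s$.
For large $N$ we have $q\le m/s$, so \eqref{mom} gives
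$\EE\|z\|_q\le C_qN^{1/q}m^{-1/2}$. Since $\|x\|_2\le\|x\|_{q'}$, estimates
\eqref{var} allow us to apply Lemma~\ref{Lconc}(i) in $\ell_q^N$ with
\[
 \sigma=\sqrt{s/m},\qquad b=N^{1/q}\sqrt s/m.
\]
For large $N$ we also have $\sqrt{st}\le N^{1/q}$ and $t\sqrt s\le\sqrt m$. Hence
\[
 E(y,\Gamma)_q\le\|z\|_q\le C_qN^{1/q}m^{-1/2}
\]
with probability at least $1-e^{-t}$. By Markov's inequality, $|\Gamma|\le2m$
with probability at least $1/2$. The union bound and \eqref{net} finish the
proof.
\end{proof}

\begin{Proposition}\label{Pinf}
Let $A\ge1$ and $1\le m\le N$. If $M\ge M_0(A)$ and $1\le s\le(\log M)^A$, then
there is a set $\Lambda\supset\Lambda_0$ with $|\Lambda|\le3m$ such that
\[
 E(y,\Lambda)_\infty\le C\alpha\|y\|_2
\]
for every $s$-sparse $y$. Here $\Lambda_0$ is the set from Lemma~\ref{Lcrude},
and $C$ is absolute.
\end{Proposition}

\begin{proof}
One round of selection suffices when $K$ is large. For smaller $K$ we iterate
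Lemma~\ref{Lstep}.

\medskip
\noindent{\bf Step 1. The case $K\ge\log N$.}

Put $\eta=(\log M)^{-2}$, and consider the norm
\[
 \|z\|_*:=\min\bigl\{\alpha^{-1}\|v\|_\infty+\eta^{-1}\|w\|_2:\ z=v+w\bigr\}.
\]
Let $\Gamma$ be a random set of expected size $m$, and fix $y\in\mathcal N_s$.
We may use \eqref{peaks} with $\nu=8\log(eK)$, because $8s\le M$ for large $M$.
Then $\lambda\le C\alpha$, and the right-hand side of \eqref{peaks} is at most
$CK^{-6}\le C\eta^2$. Separating the coordinates with $|z(j)|>\lambda$, we obtain
$\EE\|z\|_*\le C$.

A vector $x$ in the dual unit ball satisfies $\|x\|_2\le1/\eta$. By \eqref{var},
Lemma~\ref{Lconc}(i) applies with $\sigma=\eta^{-1}\sqrt{s/m}$ and
$b=\sqrt s/(m\alpha)$. Using \eqref{logs}, we find
\[
 \sigma\sqrt t+bt\le C\,\frac{s(\log M)^2+s^{3/2}(\log M)^{1/2}}{\sqrt M}\le1
\]
for $M\ge M_0(A)$. By \eqref{net} and Markov's inequality, there is an outcome
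with $|\Gamma|\le2m$ and $\|z\|_*\le C$ for all $y\in\mathcal N_s$. Put
$\Lambda=\Gamma\cup\Lambda_0$. Then \eqref{crude1} gives
\[
 E(y,\Lambda)_\infty\le\|v\|_\infty+E(w,\Lambda_0)_\infty
 \le C\alpha+C\alpha(\log M)^{3/2}\eta\le C\alpha.
\]

\medskip
\noindent{\bf Step 2. Successive rounds for $K<\log N$.}

Set
\[
 I:=\lceil\log_2\log N\rceil,\qquad m_i:=2^{-i}m,\qquad K_i:=2^iK,
 \qquad 1\le i\le I.
\]
Then $K_i\le2\log^2N$. Define $B_0=\sqrt s$ and $B_i=4C_1K_i\sqrt t\,B_{i-1}$,
where we may assume $C_1\ge1$. Each of the $I$ factors is bounded by a fixed
power of $\log N$. Therefore
\[
 B_i\le\exp\bigl(C_A(\log\log N)^2\bigr),\qquad m_i\ge\frac N{2\log^2N}.
\]
Since $N\ge M\ge M_0(A)$ is large, it follows that
\begin{equation}\label{cond}
 B_{i-1}^2K_it\le c_1m_i,\qquad1\le i\le I.
\end{equation}

Let $\Gamma_1,\ldots,\Gamma_I$ be independent random sets of expected sizes
$m_1,\ldots,m_I$. Fix $y_0\in\mathcal N_s$. Suppose that $y_{i-1}$ has been
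constructed from $\Gamma_1,\ldots,\Gamma_{i-1}$ and satisfies \eqref{hyp} with
$B=B_{i-1}$. Condition on these sets. In view of \eqref{cond}, Lemma~\ref{Lstep}
applies to $y_{i-1}$ and $\Gamma_i$. Taking $y_i=4w$, we obtain, with conditional
probability at least $1-e^{-t}$,
\begin{equation}\label{rec}
 y_{i-1}-v_i-\tfrac14y_i\in\Phi(\Gamma_i),\qquad
 \|v_i\|_\infty\le C_1\sqrt{\frac{\log(eK_i)}{m_i}}\le C\alpha\sqrt{i\,2^i},
\end{equation}
where $y_i$ satisfies \eqref{hyp} with $B=B_i$.

\medskip
\noindent{\bf Step 3. Summation of the errors.}

The probability that some round fails for some $y_0\in\mathcal N_s$ is at most
$I|\mathcal N_s|e^{-t}<1/4$. Also, $\sum_i|\Gamma_i|\le2m$ with probability at
least $1/2$. Fix an outcome for which all rounds succeed and this size bound
holds. Put $\Lambda=\Lambda_0\cup\Gamma_1\cup\cdots\cup\Gamma_I$. By \eqref{rec}
and \eqref{crude1},
\begin{align*}
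 E(y_0,\Lambda)_\infty
 &\le\sum_{i=1}^I4^{1-i}\|v_i\|_\infty+4^{-I}E(y_I,\Lambda_0)_\infty\\
 &\le C\alpha\sum_{i\ge1}4^{-i}\sqrt{i\,2^i}+C\alpha(\log N)^{-2}(\log M)^{3/2}
 \le C\alpha.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

Since $d_m^\Phi(p,q)\le1$ for $p\le q$, each estimate is trivial when its
right-hand side is bounded below. It is also enough to construct sets of size at
most $3m$, because we can then replace $m$ by $\lfloor m/3\rfloor$.

Given $y$ and $s$, let $y'$ retain the $s$ coordinates of largest modulus, and
put $y''=y-y'$. Since $\|y''\|_\infty\le s^{-1/p}\|y\|_p$, we have
\begin{equation}\label{tail}
 \|y''\|_u\le s^{1/u-1/p}\|y\|_p,\qquad u\ge p.
\end{equation}

Let $p<2$ and $\|y\|_p\le1$, and put $A=3p/(2-p)$. If $M<M_0(A)$, then
\eqref{logs} gives $m\le C_p\log(eK)$, and \eqref{T3a} is trivial. Otherwise take
$s=\lfloor(\log M)^A\rfloor$. Then $\|y'\|_2\le1$ and
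$\|y''\|_2\le C(\log M)^{-3/2}$. Applying Proposition~\ref{Pinf} to $y'$ and
\eqref{crude1} to $y''$ proves \eqref{T3a}.

For the other two estimates, put $\rho=N^{1/q}m^{-1/2}$. We may assume that
$\rho\le1$ and that $N$ is large. To prove \eqref{T3b}, take
$s=\lfloor(\log N)^A\rfloor$ with the same $A$, and use Proposition~\ref{Pq} for
$y'$ and \eqref{crude2} for $y''$.

We next prove \eqref{T3c} for $p=2$. If $\rho^\epsilon\le(\log N)^{-3/2}$, it
follows directly from \eqref{crude2}. Otherwise
$s=\lceil\rho^{-2q/(q-2)}\rceil$ is bounded by a power of $\log N$ depending only
on $q$ and $\epsilon$. For $\|y\|_2\le1$, Proposition~\ref{Pq} and \eqref{tail}
then give
\[
 E(y,\Gamma)_q\le E(y',\Gamma)_q+\|y''\|_q\le C_q\rho.
\]
Finally, for $2\le p<q\le\infty$, H\"older's inequality gives
$\|x\|_{p'}\le\|x\|_2^\theta\|x\|_{q'}^{1-\theta}$. By \eqref{dual},
\begin{equation}\label{interp}
 d_m^\Phi(p,q)\le d_m^\Phi(2,q)^\theta.
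\end{equation}
This proves \eqref{T3c} for all $p$. \qed

\medskip
We also record the consequence of \eqref{crude2} and \eqref{interp} that
\begin{equation}\label{T3d}
 d_m^\Phi(p,q)\le C\bigl(N^{1/q}m^{-1/2}\log^{3/2}(eN)\bigr)^\theta,
 \qquad2\le p<q\le\infty.
\end{equation}
Estimates \eqref{T3a}--\eqref{T3c} and \eqref{T3d} remain valid for real
$m\in(0,N]$. Rounding changes only the constants when $m\ge1$, and the estimates
are trivial when $m<1$. For $m\ge N$, the width is zero.

\section{Upper estimates for trigonometric widths}\label{Up}

We now apply Theorem~\ref{T3} to the dyadic blocks of a periodic function. The
passage from a grid to the torus must take each character to a multiple of a
single exponential.

\subsection{Polynomials on a grid}

Let $\mathcal K_D$ be the Fej\'er kernel, with Fourier coefficients
$(1-|k|/D)_+$, and let $V_D=2\mathcal K_{2D}-\mathcal K_D$. Then
$\widehat V_D(k)=1$ for $|k|\le D$, and $\widehat V_D(k)=0$ for $|k|\ge2D$.

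\begin{Lemma}\label{Lgrid}
Let $D_1,\ldots,D_d$ be positive integers, let $N=\prod_i4D_i$, and let $\Phi$ be
the system of characters of $\prod_i\ZZ/4D_i\ZZ$. For $1\le p\le q\le\infty$ and
$m\ge0$, there is a set $\Lambda\subset\ZZ^d$ with $|\Lambda|\le m$ such that
\[
 E(f,\Lambda)_{L_q}\le9^dN^{1/p-1/q}\,d_m^\Phi(p,q)\,\|f\|_{L_p}
\]
for every polynomial $f$ with spectrum in $\prod_i[-D_i,D_i]$.
\end{Lemma}

\begin{proof}
Let $G\subset\TT^d$ be the uniform grid with $4D_i$ points in the $i$th
coordinate, and let $V(x)=\prod_iV_{D_i}(x_i)$. Each Fej\'er kernel involved is
nonnegative and has mean one, both on the circle and on every translate of the
corresponding grid. Hence
\[
 \|V\|_{L_1}\le3^d,\qquad\frac1N\sum_{a\in G}|V(x-a)|\le3^d.
\]
Define
\[
 Sf:=(V*f)|_G,\qquad Ry(x):=\frac1N\sum_{a\in G}y(a)V(x-a).
\]
Interpolating between the exponents $1$ and $\infty$, we get
\[
 \|Sf\|_p\le3^dN^{1/p}\|f\|_{L_p},\qquad\|Ry\|_{L_q}\le3^dN^{-1/q}\|y\|_q.
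\]
The characters of $G$ are the restrictions of $e^{ik\cdot x}$ with
$-2D_i<k_i\le2D_i$. The operator $R$ maps such a character to
$\widehat V(k)e^{ik\cdot x}$, since $\widehat V$ vanishes at all other
frequencies with the same restriction. In particular, $RSf=f$ for the
polynomials in the statement. Choose a set of characters attaining
$d_m^\Phi(p,q)$, and apply $R$ to a best approximant of $Sf$ from its span.
\end{proof}

We use the classical Jackson and Bernstein inequalities in the following form;
see \cite[Chapters~1 and~2]{Tem}. For $1\le p\le\infty$ and $r>0$,
\begin{equation}\label{Jack}
 \|f-V_D*f\|_{L_p}\le CD^{-r},\qquad f\in W^r_p,
\end{equation}
and
\begin{equation}\label{Bern}
 cD^{-r}\,V_D*h\in W^r_p\qquad\text{whenever }\|h\|_{L_p}\le1.
\end{equation}

\subsection{Proof of Theorem \ref{T1} and the upper estimate in Theorem \ref{T2}}

The lower estimates in Theorem~\ref{T1} follow from \eqref{Kol}. For
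$f\in W^r_p$, put
\[
 f_0=V_1*f,\qquad f_j=(V_{2^j}-V_{2^{j-1}})*f,\quad j\ge1.
\]
Then $f_j$ has degree at most $2^{j+1}$, and $\|f_j\|_{L_p}\le C2^{-rj}$ by
\eqref{Jack}. Let $\Phi_j$ be the character system of the cyclic group of order
$N_j=2^{j+3}$. Lemma~\ref{Lgrid} with $m=0$ gives
$\|f_j\|_{L_q}\le C2^{-\beta j}$, so $f=\sum_jf_j$ in $L_q$. Applying the same
lemma to each block and taking the union of the frequency sets, we obtain
\begin{equation}\label{blocks}
 d_n^T(W^r_p,L_q)\le C\sum_{j\ge0}2^{-\beta j}d_{m_j}^{\Phi_j}(p,q)
 \qquad\text{whenever }m_j\ge0,\quad\sum_jm_j\le n.
\end{equation}
For each integer $l\ge1$, we shall choose numbers $m_j$ with
$\sum_jm_j\le C2^l$. By monotonicity in $n$, it suffices to prove the asserted
bounds with $2^l$ in place of $n$.

\medskip
\noindent{\bf Step 1. Large smoothness.}

Let $\kappa=r-r_0>0$. Put $m_j=N_j$ for $j\le l$, and
\begin{equation}\label{alloc}
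 m_j=2^{l-\kappa(j-l)},\qquad j>l.
\end{equation}
If $p<2$, then $r_0=1/p$, and it is enough to consider $q=\infty$. In this case
$\beta=\kappa$. By \eqref{T3a}, the sum in \eqref{blocks} is at most
\[
 C\sum_{j>l}2^{-\kappa j}\,2^{-l/2+\kappa(j-l)/2}(j-l)^{1/2}
 \le C2^{-l(r-1/p+1/2)}.
\]
This proves Theorem~\ref{T1}(i).

If $p\ge2$, we use \eqref{T3d}. Since $\beta-\theta/q=\kappa$, $\theta\le1$, and
$\kappa+\theta/2=r$, the sum is at most
\[
 C\sum_{j>l}2^{-\kappa j}\,2^{-\theta l/2+\theta\kappa(j-l)/2}j^{3\theta/2}
 \le C2^{-rl}l^{3\theta/2}.
\]
This is the upper estimate in \eqref{T2eq}.

\medskip
\noindent{\bf Step 2. Small smoothness.}

Now $q<\infty$ and $0<\beta<\theta/q$. Choose $\epsilon,\kappa>0$ so small that
\[
 \tau:=\theta(1-\epsilon)(1/q-\kappa/2)>\beta.
\]
Put $J=\lfloor ql/2\rfloor$. Take $m_j=2^{l-\kappa(J-j)}$ for $j\le J$, and
$m_j=0$ for $j>J$. For $j\le J$, we have
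\[
 N_j^{1/q}m_j^{-1/2}\le C2^{-(J-j)(1/q-\kappa/2)}.
\]
Hence \eqref{T3c} gives $d_{m_j}^{\Phi_j}(p,q)\le C2^{-\tau(J-j)}$. For $p<2$, we
use here that $d_m^\Phi(p,q)\le d_m^\Phi(2,q)$ and $\theta=1$. The sum in
\eqref{blocks} is therefore at most
\[
 C\sum_{j\le J}2^{-\beta j}2^{-\tau(J-j)}+\sum_{j>J}2^{-\beta j}
 \le C2^{-\beta J}\le C2^{-lq\beta/2}.
\]
This proves Theorem~\ref{T1}(ii). \qed

\subsection{Proof of Theorem \ref{T4}}

The Kolmogorov width $d_n(\mathbf W^r_p,L_2)$ is known to have the stated order;
see \cite[Section~4.3]{DTU}. Since $q>2$, this gives the lower estimate.

For a vector $\bs$ of $d$ nonnegative integers, write $|\bs|=s_1+\cdots+s_d$. Let
$\delta_\bs$ be the Fourier projection onto the frequencies with
$\lfloor2^{s_i-1}\rfloor\le|k_i|<2^{s_i}$ for all $i$. These projections are
uniformly bounded on $L_q$. For $1<p\le2\le q<\infty$, the Littlewood--Paley and
Marcinkiewicz multiplier theorems imply (see \cite{DTU,Tem})
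\begin{equation}\label{LP}
 \sum_\bs2^{2r|\bs|}\|\delta_\bs f\|_{L_p}^2\le C\quad(f\in\mathbf W^r_p),
 \qquad
 \|g\|_{L_q}^2\le C\sum_\bs\|\delta_\bs g\|_{L_q}^2.
\end{equation}

Fix $l\ge1$, and keep all frequencies of the blocks with $|\bs|\le l$. For
$|\bs|=j>l$, apply Lemma~\ref{Lgrid} with $D_i=2^{s_i}$ and with $m_j$ given by
\eqref{alloc}, where $\kappa=r-1/p$. By \eqref{T3b}, there is a set of at most
$m_j$ frequencies, independent of $f$, which carries a polynomial $g_\bs$ such
that
\[
 \|\delta_\bs f-g_\bs\|_{L_q}\le C2^{j/p}m_j^{-1/2}\|\delta_\bs f\|_{L_p}
 \le C2^{-l(r-1/p+1/2)}\,2^{r|\bs|}\|\delta_\bs f\|_{L_p}.
\]
Replacing $g_\bs$ by $\delta_\bs g_\bs$ changes only the constant and adds no
frequencies. Only finitely many $g_\bs$ are nonzero. Now \eqref{LP} yields
\[
 \Bigl\|f-\sum_{|\bs|\le l}\delta_\bs f-\sum_{|\bs|>l}\delta_\bs g_\bs\Bigr\|_{L_q}
 \le C2^{-l(r-1/p+1/2)}.
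\]
The number of frequencies used is at most
\[
 C2^ll^{d-1}+C\sum_{j>l}j^{d-1}2^{l-\kappa(j-l)}\le C2^ll^{d-1}.
\]
For large $n$, choose the largest $l$ for which this bound does not exceed $n$.
Then $2^l\asymp n/\log^{d-1}n$, and the theorem follows. \qed

\section{The logarithmic lower estimate}\label{Low}

It remains to prove the lower estimate in Theorem~\ref{T2}. Given $\Lambda$, we
construct a concentrated polynomial of degree at most $2n$ whose spectrum avoids
$\Lambda$. Bourgain's example for the Walsh system \cite[Appendix]{GMPT} uses a
coset of a finite subgroup for this purpose. In the integers we use an affine
cube, found by the counting argument of Szemer\'edi's cube lemma \cite{Sz}. We
exclude small linear relations among its generators, so that the norms of the
associated product can be computed.

\subsection{Cubes with independent generators}

Positive integers $a_1,\ldots,a_D$ will be called \emph{$H$-independent} if
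$\sum_jc_ja_j=0$, with integers $|c_j|\le H$, implies $c_1=\cdots=c_D=0$.

\begin{Lemma}\label{Lcube}
Let $n$ be sufficiently large. Let $D$ be the largest integer with
$8^{2^D}\le\sqrt n$, and put $H=10^D$. Every set $Q\subset\{1,\ldots,2n\}$ with
$|Q|\ge n$ contains a set of the form
\[
 \Bigl\{b+\sum_{j=1}^D\varepsilon_ja_j:\ \varepsilon_j\in\{0,1\}\Bigr\},
\]
where $a_1,\ldots,a_D$ are $H$-independent.
\end{Lemma}

\begin{proof}
Starting from $Q_0=Q$, we construct $H$-independent numbers $a_1,\ldots,a_j$ and
sets $Q_j=Q_{j-1}\cap(Q_{j-1}-a_j)$ such that
\begin{equation}\label{dens}
 |Q_j|\ge8n\cdot8^{-2^j}.
\end{equation}
This holds for $j=0$. Suppose that it holds for some $j<D$, so that
$|Q_j|\ge\sqrt n$. Let $F$ be the set of positive integers $a$ satisfying
\[
 ca=c_1a_1+\cdots+c_ja_j
\]
for some integers $1\le c\le H$ and $|c_i|\le H$. Then
\[
 |F|\le(2H+1)^D\le\exp\bigl(C(\log\log n)^2\bigr),
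\]
and hence $|Q_j|\ge4|F|+2$ for large $n$.

Each positive difference occurs for at most $|Q_j|$ pairs of elements of $Q_j$.
Thus the number of pairs whose positive difference lies outside $F$ is at least
\[
 \binom{|Q_j|}2-|F|\,|Q_j|\ge\frac{|Q_j|^2}4.
\]
There are fewer than $2n$ possible differences. One of them, say
$a_{j+1}\notin F$, occurs at least $|Q_j|^2/(8n)$ times. This gives \eqref{dens}
for $j+1$, and the definition of $F$ preserves $H$-independence. Any $b\in Q_D$
has the required property.
\end{proof}

\begin{Lemma}\label{Lprod}
Let $D$ be sufficiently large, and let $a_1,\ldots,a_D$ be $H$-independent, where
$H=10^D$. For $b\in\ZZ$, put
\[
 g(x):=e^{ibx}\prod_{j=1}^D\bigl(1+e^{ia_jx}\bigr).
\]
Then, for $1\le u\le2$,
\[
 \tfrac12\|1+e^{ix}\|_{L_u}^D\le\|g\|_{L_u}\le\tfrac32\|1+e^{ix}\|_{L_u}^D.
\]
\end{Lemma}

\begin{proof}
The function $w(x)=|1+e^{ix}|^u$ is bounded by $4$ and is $4$-Lipschitz. Its mean
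$\widehat w(0)$ is at least one. By Jackson's theorem, there is a trigonometric
polynomial $P$ of degree at most $H$ with $\|w-P\|_{L_\infty}\le C/H$. For large
$D$, we have $|P|\le5$. Expanding the product and using $H$-independence, we see
that the mean of $\prod_jP(a_jx)$ equals $\widehat P(0)^D$.

Replace the factors one at a time, first in $\prod_jw(a_jx)$ and then in
$\widehat P(0)^D$. This gives
\[
 \bigl|\,\|g\|_{L_u}^u-\widehat w(0)^D\bigr|\le2D\,5^{D-1}\frac CH\le\frac12
\]
for large $D$. Since $\widehat w(0)=\|1+e^{ix}\|_{L_u}^u\ge1$, the lemma follows
on taking $u$th roots.
\end{proof}

\subsection{Proof of the lower estimate in Theorem \ref{T2}}

The widths are positive and nonincreasing in $n$, so we may assume that $n$ is
large. Let $\Lambda\subset\ZZ$ be any set with $|\Lambda|\le n$. Apply
Lemma~\ref{Lcube} to $Q=\{1,\ldots,2n\}\setminus\Lambda$, and let $g$ be the
corresponding polynomial from Lemma~\ref{Lprod}. Its spectrum lies in $Q$.

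We have $1\le q'<p'\le2$. As $|1+e^{ix}|$ is not constant, $\gamma>0$. Since
$2^D\asymp\log n$, Lemma~\ref{Lprod} gives
\begin{equation}\label{ratio}
 \frac{\|g\|_{L_{p'}}}{\|g\|_{L_{q'}}}\ge\frac13\,2^{\gamma D}\ge c(\log n)^\gamma.
\end{equation}
Choose $h$ with $\|h\|_{L_p}=1$ and $\int_\TT h\overline g=\|g\|_{L_{p'}}$. By
\eqref{Bern}, the function $f=cn^{-r}V_{2n}*h$ belongs to $W^r_p$. Every
polynomial $T$ with spectrum in $\Lambda$ is orthogonal to $g$, and
$\widehat V_{2n}=1$ on the spectrum of $g$. Consequently,
\[
 \|f-T\|_{L_q}\|g\|_{L_{q'}}\ge\Bigl|\int_\TT(f-T)\overline g\Bigr|
 =cn^{-r}\|g\|_{L_{p'}}.
\]
By \eqref{ratio}, $E(f,\Lambda)_{L_q}\ge cn^{-r}(\log n)^\gamma$. Since $\Lambda$
was arbitrary, Theorem~\ref{T2} is proved. \qed

\begin{Remark}\label{RAP}
If $Q$ contains an arithmetic progression of length $k$, we may instead take $g$
to be a modulated and dilated Fej\'er kernel with spectrum in that progression.
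The ratio in \eqref{ratio} is then at least $ck^{1/p-1/q}$. Suppose that the upper
estimate in \eqref{T2eq} held with a logarithmic exponent smaller than
$1/p-1/q$. For some $\epsilon>0$ and all large $n$, there would then be a subset
of $\{1,\ldots,2n\}$ of density at least $1/2$ with no arithmetic progression
longer than $(\log n)^{1-\epsilon}$. A random subset of that density contains
progressions of length of order $\log n$ with high probability. Independent
uniform selection of frequencies is therefore not enough for such an estimate.
\end{Remark}

\end{document}
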